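\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
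\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Projective dimensions of smooth representations\\ in natural characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the least projective dimension of a nonzero smooth mod $p$ representation of a reductive group over any local field of residue characteristic $p$. For an arbitrary $p$-adic Lie group we find the exact vanishing range of derived smooth induction on finite-dimensional representations, and we decide whether there is a non-contractible homotopically projective complex.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p$, and let $\Mod_k(G)$ be the category of smooth $k$-linear representations of a locally profinite group $G$. Chirvasitu and Kanda \cite[Thm.~3.1]{CK} determined the profinite groups for which this category has a nonzero projective object. Schneider and Sorensen \cite[Thm.~1.1]{SS} proved that it has none when $G$ is a nontrivial connected reductive group over a finite extension of $\Q_p$. Ophir and Sorensen \cite{OS} extended this to what they call fair groups, which include reductive groups over $\mathbb{F}_q(\!(t)\!)$.

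Here we ask how close to projective a representation can be. The projective dimension $\pd(W)$ of a nonzero $W$ is the supremum of the $i$ for which $\Ext^i_{\Mod_k(G)}(W,-)\neq 0$, and we put
$$
\mu(G):=\inf\{\pd(W): W\in \Mod_k(G),\ W \neq 0\}.
$$
The theorems of \cite{SS} and \cite{OS} say that $\mu(G)\geq 1$. Our main result gives the exact value. Dimensions of $p$-adic Lie groups are always taken over $\Q_p$.

\begin{theorem}\label{intromain}
Let $\F$ be a nonarchimedean local field of residue characteristic $p$, and let $G=\mathbf{G}(\F)$ for a nontrivial connected reductive $\F$-group $\mathbf{G}$. Let $P_{\min}\subset G$ be a minimal parabolic subgroup. Then
$$
\mu(G)=\begin{cases}
\dim P_{\min}+1 & \text{if $\chara\F=0$ and $P_{\min}\neq G$,}\\
\dim G & \text{if $\chara\F=0$ and $P_{\min}=G$,}\\
\infty & \text{if $\chara \F=p$.}
\end{cases}
$$
In the first two cases the infimum is attained by a finitely presented representation.
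\end{theorem}

For example, $\mu(\GL_n(\Q_p))=\frac{1}{2}n(n+1)+1$ for $n\geq 2$, whereas the standard generators $\ind_K^G(k)$, with $K$ small, have projective dimension $n^2$. In characteristic zero the weaker inequality $\mu(G)\geq\dim P_{\min}$ is implicit in \cite{SS}: it follows from Theorem 1.2 there and the spectral sequence in the proof of Proposition 4.2.

The first two cases of Theorem \ref{intromain} come from estimates that hold for every $p$-adic Lie group $G$. They involve two integers:
\begin{itemize}
\item $c(G)$ is the least dimension of a closed subgroup which is a limit, in the Chabauty topology, of conjugates of a fixed compact open subgroup;
\item $u(G)$ is the maximum, over $z\in G$, of the number of eigenvalues of $\Ad(z)$ of absolute value $>1$, counted with multiplicity.
\end{itemize}

\begin{theorem}\label{introbounds}
For every $p$-adic Lie group $G$ of dimension $d$,
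$$
\min\{d,\ c(G)+1\}\ \leq\ \mu(G)\ \leq\ \min\{d,\ d-u(G)+1\}.
$$
\end{theorem}

For reductive groups we will see that $c(G)=d-u(G)=\dim P_{\min}$. We do not determine $\mu(G)$ for those non-reductive groups where the two bounds differ. The integer $c(G)$ does, however, control the derived functors of smooth induction for all $G$.

\begin{theorem}\label{introrange}
Let $G$ be a $p$-adic Lie group of dimension $d$, let $K$ be any compact open subgroup, and let $V\neq 0$ be a finite-dimensional object of $\Mod_k(K)$. Then
$$
R^i\Ind_K^G(V)\neq 0 \quad\Longleftrightarrow\quad 0\leq i\leq d-c(G).
$$
\end{theorem}

When $G$ is reductive, $K$ is a uniform principal congruence subgroup and $V=k$, this is \cite[Thm.~1.2]{SS}. For hyperspecial $K$ the vanishing half is due to Sorensen \cite{Sor}, after Kohlhaase \cite{Koh} for $\GL_2(\Q_p)$. Sharpness for Serre weights and for the pro-$p$ Iwahori subgroup was left open in \cite{Sor}. For $i=d$ and $V=k$ the theorem amounts to Caprace's criterion for fairness \cite[Sect.~7]{OS}, which suggested our definition of $c(G)$.

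Finally, Schneider and Sorensen ask in \cite[Rk.~4.3]{SS}, for $p$-adic Lie groups with non-discrete center, whether all homotopically projective complexes are contractible. We answer this for every $p$-adic Lie group.

\begin{theorem}\label{introhomotopy}
Let $G$ be a $p$-adic Lie group. There is a non-contractible homotopically projective complex over $\Mod_k(G)$ if and only if $u(G)=\dim G$, that is, if and only if some $z\in G$ has all eigenvalues of $\Ad(z)$ of absolute value $>1$.
\end{theorem}

If the center is non-discrete then $1$ is an eigenvalue of every $\Ad(z)$, so their question has an affirmative answer. The same conclusion holds for all non-discrete unimodular locally pro-$p$ groups (Corollary \ref{unimodular}). It fails for $\Q_p\rtimes p^{\Z}$.

\section{Lower bounds via corestriction}

In this section $G$ is any locally profinite group. We write $\Ext_G^i$ for $\Ext^i_{\Mod_k(G)}$, and $k[S]$ for the permutation representation on a $G$-set $S$ with open stabilizers. For a compact open subgroup $U$ we have $k[G/U]\simeq \ind_U^G(k)$, so $\Ext^i_G(k[G/U],X)\simeq H^i(U,X)$. If $U'\subset U$ is open, the projection $k[G/U']\to k[G/U]$ induces restriction on these groups.

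For a compact subgroup $A\subset G$, decomposing into orbits and using Shapiro's lemma gives
\begin{equation}\label{mackey}
H^i(A,k[G/U])\simeq \bigoplus_{g\in A\backslash G/U}H^i(A\cap gUg^{-1},k).
\end{equation}
On these groups the projection $k[G/U']\to k[G/U]$ is given by the corestriction maps
\begin{equation}\label{cormap}
\cores: H^i(A\cap gU'g^{-1},k)\longrightarrow H^i(A\cap gUg^{-1},k).
\end{equation}

\begin{definition}
A closed pro-$p$ subgroup $A\subset G$ is $n$-fair if every compact open subgroup $U\subset G$ has an open subgroup $U'$ such that \eqref{cormap} is zero for all $g\in G$ and all $i<n$.
\end{definition}

For $n=1$ and $A$ open this is the fairness of \cite{OS}. Part i of the next result iterates their device of covering a representation by permutation representations with small stabilizers.

\begin{proposition}\label{criterion}
Suppose $A\subset G$ is $n$-fair, where $n\geq 0$. Then:
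\begin{itemize}
\item[i.] $\mu(G)\geq n$;
\item[ii.] $\mu(G)\geq n+1$, provided every open subgroup $B\subset A$ has an open subgroup $B'$ such that $\cores: H^n(B',k)\to H^n(B,k)$ is zero.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ be any smooth representation. For each $x\in X$ pick a compact open subgroup $U_x$ fixing $x$, and then $U'_x\subset U_x$ as in the definition. The surjection
$$
Q(X):=\bigoplus_{x\in X}k[G/U'_x]\longrightarrow \bigoplus_{x\in X}k[G/U_x]\longrightarrow X
$$
is zero on $H^i(A,-)$ for $i<n$. If $\Omega X$ denotes its kernel, the connecting map $H^i(A,X)\to H^{i+1}(A,\Omega X)$ is therefore injective for $i<n$.

Let $W\neq 0$. Since $A$ is pro-$p$ we can choose a nonzero $w\in W^A$. Restricting extensions to $A$ and pulling them back along $w:k\to W$ defines maps
$$
\theta_X:\Ext^n_G(W,X)\longrightarrow H^n(A,X),
$$
natural in $X$. Let $\xi\in\Ext^n_G(W,\Omega^nW)$ be the class of
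$$
0\to\Omega^nW\to Q(\Omega^{n-1}W)\to\cdots\to Q(W)\to W\to 0,
$$
or the identity if $n=0$. Up to sign, $\theta(\xi)$ is the image of $w$ under $n$ injective connecting maps. Hence $\theta(\xi)\neq0$, which proves part i.

For part ii, suppose $\pd(W)\leq n$. Then $\Ext^n_G(W,-)$ preserves surjections. Lifting $\xi$ to $Q(\Omega^nW)$ and projecting to a suitable summand, we find a compact open $U$ and a class $\eta\in\Ext^n_G(W,k[G/U])$ with $\theta(\eta)\neq0$. Choose $g$ such that $\theta(\eta)$ has a nonzero component at $AgU$ in \eqref{mackey}. Put $B=A\cap gUg^{-1}$ and take $B'$ as in the hypothesis. Choose an open normal subgroup $U'\subset U$ with $A\cap gU'g^{-1}\subset B'$.

Every $A$-orbit in $G/U'$ above $AgU$ contains a point $guU'$ with $u\in U$, and the stabilizer of this point is $A\cap gU'g^{-1}$. So every class coming from $H^n(A,k[G/U'])$ has component zero at $AgU$. But $\eta$ lifts to $\Ext^n_G(W,k[G/U'])$, so $\theta(\eta)$ is such a class. This is a contradiction.
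\end{proof}

To verify $n$-fairness we will use two elementary lemmas.

\begin{lemma}\label{abelian}
Let $B$ be an abelian pro-$p$ group, and $B'$ an open subgroup such that $B/B'$ surjects onto $\mathbb{F}_p^r$. Then $\cores:H^i(B',k)\to H^i(B,k)$ is zero for $i<r$.
\end{lemma}

\begin{proof}
Choose homomorphisms $\chi_1,\ldots,\chi_r:B/B'\to\mathbb{F}_p$ and elements $b_1,\ldots,b_r\in B$ with $\chi_l(b_j)=\delta_{jl}$. View the $\chi_l$ as classes in $H^1(B,k)$. Let $\epsilon$ be the standard generator of $H^1(\Z_p,k)$. By the K\"unneth formula, pullback along the homomorphism $\Z_p\times B\to B$, $(t,b)\mapsto b_j^tb$, has the form
$$
x\longmapsto 1\otimes x+\epsilon\otimes\iota_j(x).
$$
Pullback is multiplicative, so $\iota_j$ is a graded derivation of $H^*(B,k)$ of degree $-1$. Also $\iota_j(\chi_l)=\delta_{jl}$.

If $x$ is a corestriction from $B'$ then $\chi_lx=0$ for all $l$, by the projection formula. Applying $\iota_1$ gives $x=\chi_1\iota_1(x)$, and $\chi_l\iota_1(x)=0$ for $l>1$. Continuing with $\iota_2,\ldots,\iota_r$ we obtain $x=\chi_1\cdots\chi_r\cdot\iota_r\cdots\iota_1(x)$. This is zero when $x$ has degree $<r$.
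\end{proof}

The second lemma is the familiar ghost lemma. Composing many maps which vanish on graded pieces is also a key step in \cite{Sor}.

\begin{lemma}\label{ghost}
Let $F_0\to F_1\to\cdots\to F_t$ be natural transformations between half exact functors on an abelian category, or between cohomological functors on a triangulated category, with values in abelian groups. Suppose each transformation vanishes on a class of objects $\mathcal{C}$. Then the composite vanishes on all successive extensions of at most $t$ objects of $\mathcal{C}$.
\end{lemma}

\begin{proof}
Given an extension $X'\to X\to X''$ with $X''\in\mathcal{C}$, the image of $F_0X\to F_1X$ lies in the image of $F_1X'$. Now use induction on $t$.
\end{proof}

\section{The case of $p$-adic Lie groups}

\subsection{Notation and background}\label{background}

Let $G$ be a $p$-adic Lie group of dimension $d$ with Lie algebra $\g$. After multiplication by a large power of $p$, any lattice $L\subset\g$ has the following properties \cite[Ch.~4 and 9]{DdSMS}. The sets $U_n:=\exp(p^nL)$, for $n\geq0$, are uniform open subgroups, normal in $U_0$, and $[U_n,U_n]\subset U_{2n}$. The homeomorphism $\exp:L\to U_0$ takes cosets of $p^nL$ to cosets of $U_n$, so it preserves normalized Haar measures. It induces group isomorphisms $p^nL/p^{n+1}L\simeq U_n/U_{n+1}$. We fix such an $L$.

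A closed subgroup $J\subset U_0$ of dimension $e$ is a Poincar\'e group of dimension $e$, by Lazard \cite[V.2.5.8]{Laz} and Serre \cite{Ser}. In particular it has cohomological dimension $e$. For a finite-dimensional smooth $V\neq0$, the spaces $H^i(J,V)$ are finite-dimensional and $H^e(J,V)\neq0$. With coefficients in $k$, restriction to an open subgroup in degree $i$ is dual to corestriction in degree $e-i$.

\begin{lemma}\label{bounded}
There is an integer $\beta\geq1$ such that for every open subgroup $J\subset U_0$:
\begin{itemize}
\item[i.] $\sum_i\dim_kH^i(J,k)\leq\beta$;
\item[ii.] $J$ has an open subgroup of index $\leq\beta$ on which all classes in $H^{>0}(J,k)$ restrict to zero.
\end{itemize}
\end{lemma}

\begin{proof}
The group $J$ has rank $\leq d$. It therefore has a powerful open normal subgroup $J'$ whose index is bounded in terms of $p$ and $d$ \cite[Thms.~3.8 and 3.10]{DdSMS}. Being torsion-free, $J'$ is uniform \cite[Thm.~4.5]{DdSMS}. So $H^*(J',k)$ is the exterior algebra on the $d$-dimensional space $H^1(J',k)$, by \cite[V.2.5.7.1]{Laz}. The Frattini subgroup of $J'$ then works in part ii. The Hochschild--Serre spectral sequence bounds the sum in part i by $2^d\sum_{a\leq d}\dim_k H^a(J/J',k)$, and there are only finitely many possibilities for $J/J'$.
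\end{proof}

For a closed subgroup $D\subset G$ we write
$$
D_n:=D\cap U_n,\qquad r_n(D):=\dim_{\mathbb{F}_p}D_n/D_{n+1}.
$$
The $p$-th power map embeds $D_n/D_{n+1}$ in $D_{n+1}/D_{n+2}$, so $r_n(D)$ is non-decreasing in $n$. For large $n$ we have $D_n=\exp(\operatorname{Lie}(D)\cap p^nL)$, and hence $r_n(D)=\dim D$.

The closed subgroups of $G$ form a compact space in the Chabauty topology. Meeting a given compact open subset of $G$ is an open and closed condition on $D$. Thus the subgroup $D_0U_n\subset U_0$ is a locally constant function of $D$. So is $r_n(D)$, because $D_n/D_{n+1}\simeq (D_0U_{n+1}\cap U_n)/U_{n+1}$.

Let $K\subset G$ be any compact open subgroup. Put $K^g:=g^{-1}Kg$ and $K^g_n:=K^g\cap U_n$. Conjugation by $g$ identifies $K^g_n$ with $K\cap gU_ng^{-1}$. Let $\mathcal{X}_K$ be the closure of $\{K^g:g\in G\}$, and set
$$
c=c(G):=\min\{\dim D: D\in\mathcal{X}_K\}.
$$
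This does not depend on $K$. Indeed, suppose $K'\subset K$ is open of index $t$, and that $(K^g,K'^g)$ converges to $(D,D')$ along some net. Then $D'\subset D$ and $[D_0U_n:D'_0U_n]\leq t$ for all $n$, so $\dim D=\dim D'$. By compactness every member of $\mathcal{X}_K$ or $\mathcal{X}_{K'}$ occurs in such a pair.

\subsection{On the uniform vanishing of corestriction}

\begin{proposition}\label{corvan}
For all sufficiently large $n$, the map
$$
\cores:H^i(K^g_{n+\beta},k)\longrightarrow H^i(K^g_n,k)
$$
is zero for all $g\in G$ and all $i<c$.
\end{proposition}

\begin{proof}
The open sets $\{D:r_n(D)\geq c\}$ increase with $n$ and cover the compact space $\mathcal{X}_K$. Hence there is an $n_0$ such that $r_n(K^g)\geq c$ for all $g$ and all $n\geq n_0$.

Take $n\geq\max\{n_0,\beta\}$ and put $B_j:=K^g_{n+j}/K^g_{n+\beta}$ for $0\leq j\leq\beta$. These finite $p$-groups are abelian since $[U_n,U_n]\subset U_{n+\beta}$. Each $B_j/B_{j+1}$ is elementary abelian of rank $\geq c$. Fix $i<c$ and consider the corestrictions between hypercohomology functors on $D^+(\Mod_k(B_0))$,
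\begin{equation}\label{chain}
H^i(B_\beta,-)\longrightarrow H^i(B_{\beta-1},-)\longrightarrow\cdots\longrightarrow H^i(B_0,-).
\end{equation}
By Lemma \ref{abelian}, each of them vanishes on the objects $k[-b]$ with $b\geq0$.

Let $I^\bullet$ be an injective resolution of $k$ in $\Mod_k(K^g_n)$, and let $C^\bullet$ be its subcomplex of $K^g_{n+\beta}$-invariants. This is a complex of injective $k[B_0]$-modules. So $H^i(B_j,C^\bullet)=H^i(K^g_{n+j},k)$, compatibly with corestriction, which on both sides is induced by the trace. The total cohomology of $C^\bullet$ has dimension $\leq\beta$ by Lemma \ref{bounded}, and $k$ is the only simple $k[B_0]$-module. Thus in the derived category $C^\bullet$ is a successive extension of at most $\beta$ objects $k[-b]$ with $b\geq0$. By Lemma \ref{ghost} the composite \eqref{chain} vanishes on $C^\bullet$.
\end{proof}

\subsection{Representations of small projective dimension}\label{small}

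Fix $z\in G$ and put $\alpha:=\Ad(z)$. Write $\g=\g_-\oplus\g_+$, where the eigenvalues of $\alpha$ have absolute value $\leq1$ on $\g_-$ and $>1$ on $\g_+$. In this subsection we assume $u:=\dim\g_+>0$.

Choose lattices $L_\pm\subset\g_\pm$ with $\alpha L_-\subset L_-$ and $\alpha^{-1}L_+\subset L_+$. Scale them so that $L:=L_-\oplus L_+$ is as in Section \ref{background}, and so that $z\exp(X)z^{-1}=\exp(\alpha X)$ for all $X\in L$. Put $K:=\exp(L)$. This is the usual construction of a subgroup which is tidy for $z$ in the sense of Willis \cite{Wil}. We claim that for $n\geq0$
\begin{equation}\label{tidy}
\begin{aligned}
K(n):=K\cap z^{-n}Kz^n&=\exp(L_-\oplus\alpha^{-n}L_+),\\
K\cap z^nKz^{-n}&=\exp(\alpha^nL_-\oplus L_+).
\end{aligned}
\end{equation}
If $X\in L_-\oplus\alpha^{-n}L_+$, then $\alpha^jX\in L$ for $0\leq j\leq n$, so $z^n\exp(X)z^{-n}=\exp(\alpha^nX)\in K$. Conversely, suppose $z^n\exp(X)z^{-n}=\exp(Y)$ with $X,Y\in L$. Raising both sides to a large power of $p$ shows that $Y=\alpha^nX$, so $X\in L\cap\alpha^{-n}L=L_-\oplus\alpha^{-n}L_+$. This proves \eqref{tidy}.

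Comparing measures, we get
$$
[K:K(n)]=q_+^n,\qquad |Kz^nK/K|=q_-^n,
$$
where $q_+:=[L_+:\alpha^{-1}L_+]>1$ and $q_-:=[L_-:\alpha L_-]$. The first formula shows that the double cosets $Kz^nK$ are pairwise distinct. Moreover the $K(n)$ decrease to the subgroup $K(\infty):=\exp(L_-)$, of dimension $d-u$. Any accumulation point $D$ of the sequence $z^{-n}Kz^n$ has $D\cap K=K(\infty)$. Therefore
\begin{equation}\label{cu}
c(G)\leq d-u(G),
\end{equation}
which is also trivially true when $u(G)=0$.

Let $T$ be the endomorphism of $k[G/K]$ which sends the coset $K$ to the sum of the cosets in $KzK/K$.

\begin{lemma}\label{hecke}
The operator $T$ has the following properties:
\begin{itemize}
\item[i.] $T^n$ factors as $k[G/K]\to k[G/K(n)]\to k[G/K]$, where the second map is the projection;
\item[ii.] $1-T$ is injective but not surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Computed with integer coefficients, $T^n(K)$ is a $K$-invariant sum of $q_-^n$ cosets, counted with multiplicity, and $z^nK$ is one of them. The $K$-orbit of $z^nK$ has $q_-^n$ elements. Hence $T^n(K)$ is the sum of the cosets in $Kz^nK/K$.

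The points $z^nK(n)\in G/K(n)$ and $z^nK\in G/K$ have the same stabilizer in $K$. So the first map in part i can be defined by sending $K$ to the sum over the $K$-orbit of $z^nK(n)$.

For part ii, view elements $f\in k[G/K]$ as finitely supported functions on $G/K$. A compact subset of $G$ meets only finitely many of the $Kz^nK$. So for fixed $f$ and $g$ we have $(T^nf)(gK)=0$ for large $n$. In particular $Tf=f$ forces $f=0$. If $(1-T)f$ were the basis vector $K$, then $f-T^nf$ would be the characteristic function of $\bigsqcup_{j<n}Kz^jK/K$. Letting $n\to\infty$ would give $f(z^jK)=1$ for all $j\geq0$, which is impossible.
\end{proof}

\begin{proposition}\label{upper}
The representation $W_z:=k[G/K]/(1-T)k[G/K]$ is nonzero, and $\pd(W_z)\leq d-u+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{hecke}.ii, $W_z\neq0$, and for any $X$ in $\Mod_k(G)$ there is an exact sequence
$$
H^{i-1}(K,X)\xrightarrow{1-T}H^{i-1}(K,X)\longrightarrow\Ext^i_G(W_z,X)\longrightarrow H^i(K,X)\xrightarrow{1-T}H^i(K,X).
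$$
For $j>d-u$ we have
$$
{\varinjlim}_n H^j(K(n),X)=H^j(K(\infty),X)=0.
$$
So each class in $H^j(K,X)$ restricts to zero on some $K(n)$. By Lemma \ref{hecke}.i it is then killed by $T^n$. Thus $T$ is locally nilpotent on $H^j(K,X)$, and $1-T$ is bijective there. It follows that $\Ext^i_G(W_z,X)=0$ for $i>d-u+1$.
\end{proof}

\begin{remark}
For reductive groups, cokernels of this kind are well known as models for parabolically induced representations. This goes back to Barthel and Livn\'e \cite{BL}; see \cite[Thm.~B]{HMS} for a general comparison. We will not need this interpretation.
\end{remark}

\subsection{The proof of Theorem \ref{introbounds}}

Proposition \ref{corvan}, applied with $K=U_0$, shows that $A:=U_0$ is $c$-fair. Indeed, given $U$ we choose a large $n$ with $U_n\subset U$ and take $U':=U_{n+\beta}$. So $\mu(G)\geq c$ by Proposition \ref{criterion}.i.

Suppose $c<d$, and let $B\subset A$ be open. By Lemma \ref{bounded}.ii, restriction to some open $B'\subset B$ is zero in degree $d-c$. Dually, $\cores:H^c(B',k)\to H^c(B,k)$ is zero. Now Proposition \ref{criterion}.ii gives $\mu(G)\geq c+1$.

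In the other direction, $k[G/U_0]$ has projective dimension $d$. If $u(G)>0$, Proposition \ref{upper} also gives $\mu(G)\leq d-u(G)+1$. \qed

\subsection{The proof of Theorem \ref{introrange}}

Now $K$ is again an arbitrary compact open subgroup, and $V\neq0$ is finite-dimensional. Let $V^g$ be the corresponding representation of $K^g$. By \cite[Prop.~2.4, Rk.~2.5]{SS},
\begin{equation}\label{RInd}
R^i\Ind_K^G(V)\simeq{\varinjlim}_n\prod_{g\in K\backslash G/U_n}H^i(K^g_n,V^g),
\end{equation}
where the transition maps are given componentwise by restriction. For $i\geq 0$ consider the condition
\begin{itemize}
\item[$E_i(V)$:] for every $n$ there is an $n'\geq n$ such that $\res:H^i(K^g_n,V^g)\to H^i(K^g_{n'},V^g)$ is zero for all $g\in G$.
\end{itemize}

\begin{lemma}\label{efface}
The following holds:
\begin{itemize}
\item[i.] $E_i(V)$ is equivalent to $R^i\Ind_K^G(V)=0$.
\item[ii.] Assume $E_i(V)$. For all $n$ and $t$ there is an $n'$ such that restriction to $K^g_{n'}$ kills $H^i(K^g_n,V^g\otimes M)$, for all $g$ and all $M$ in $\Mod_k(K^g_n)$ of dimension $\leq t$.
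\item[iii.] $E_i(V)$ implies $E_{i+1}(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
i. Both statements are false for $i=0$, so let $i>0$. Clearly $E_i(V)$ makes \eqref{RInd} vanish. Suppose it fails for some $n$. For each $m\geq n$ choose $g_m\in G$ and a class $x_m\in H^i(K_n^{g_m},V^{g_m})$ whose restriction to $K^{g_m}_m$ is nonzero. For fixed $g$, the finite-dimensional space $H^i(K^g_n,V^g)$ restricts to zero on $K^g_m$ for all $m$ beyond a bound which depends only on $KgU_n$. Passing to a subsequence, we may therefore assume that the double cosets $Kg_mU_n$ are distinct. The family $(x_m)$, extended by zero, then survives all transition maps in \eqref{RInd}.

ii. As $K^g_n$ is pro-$p$, the representation $V^g\otimes M$ is a successive extension of at most $t$ copies of $V^g$. Apply $E_i(V)$ $t$ times and use Lemma \ref{ghost}.

iii. Let $t$ be the order of the image of $K$ in $\GL(V)$, and put $J:=K^g_n$. Apply Lemma \ref{bounded}.ii to the kernel of $J$ on $V^g$. This gives an open subgroup $J'\subset J$ of index $\leq t\beta$ on which $H^{i+1}(J,V^g)$ restricts to zero. Consider the exact sequence
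$$
0\longrightarrow V^g\longrightarrow V^g\otimes k[J/J']\longrightarrow V^g\otimes M\longrightarrow0,
$$
where $M$ is $k[J/J']$ modulo the constant functions. On cohomology the first map induces restriction to $J'$. Hence the connecting map $H^i(J,V^g\otimes M)\to H^{i+1}(J,V^g)$ is onto. It commutes with restriction, and $\dim M\leq t\beta$, so part ii gives the claim.
\end{proof}

Let $i>d-c$. Proposition \ref{corvan} and Poincar\'e duality give $E_i(k)$. Lemma \ref{efface}.ii, for the trivial representation and $M=V^g$, then gives $E_i(V)$. So $R^i\Ind_K^G(V)=0$.

Conversely, suppose $R^i\Ind_K^G(V)=0$ for some $0\leq i\leq d-c$. By Lemma \ref{efface}, $E_b(V)$ holds for all $b\geq d-c$. Pick $D\in\mathcal{X}_K$ of dimension $c$. We choose integers $0=m_0<m_1<\cdots<m_{d+1}$ recursively so that, for $0\leq j\leq d$:
\begin{itemize}
\item[(a)] restriction $H^b(K^g_{m_j},V^g)\to H^b(K^g_{m_{j+1}},V^g)$ is zero for $d-c\leq b\leq d$ and all $g$;
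\item[(b)] inflation $H^a(D_0/D_{m_j},M)\to H^a(D_0/D_{m_{j+1}},M)$ is zero for $c<a\leq d$ and all $k[D_0/D_{m_j}]$-modules $M$.
\end{itemize}
To see that (b) can be arranged, let $Y$ be an $a$-th syzygy of $k$ over $k[D_0/D_{m_j}]$. Every class in $H^a(D_0/D_{m_j},M)$ is the image of the tautological class in $H^a(D_0/D_{m_j},Y)$ under some map $Y\to M$. This one class inflates to zero on $D_0/D_m$ for large $m$, because $H^a(D_0,Y)=0$.

Since $D\in\mathcal{X}_K$, there is a $g$ with $K^g_0U_{m_{d+1}}=D_0U_{m_{d+1}}$. This identifies $K^g_0/K^g_{m_j}$ with $D_0/D_{m_j}$, compatibly for all $j$. We get Hochschild--Serre spectral sequences
$$
{}^jE_2^{a,b}=H^a\big(D_0/D_{m_j},H^b(K^g_{m_j},V^g)\big)\Longrightarrow H^{a+b}(K^g_0,V^g),
$$
and morphisms ${}^jE\to{}^{j+1}E$ which are the identity on the abutment. On the $E_2$-page they are given by inflation followed by restriction. By (a) and (b) they vanish on the line $a+b=d$. So the corresponding filtrations of $H^d(K^g_0,V^g)$ satisfy ${}^jF^a\subset{}^{j+1}F^{a+1}$. It follows that
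$$
H^d(K^g_0,V^g)={}^0F^0\subset{}^{d+1}F^{d+1}=0.
$$
This is impossible, since $K^g_0$ is a Poincar\'e pro-$p$ group of dimension $d$ and $V\neq0$. \qed

\section{The case of reductive groups}

In this section $\F$, $\mathbf{G}$ and $G$ are as in Theorem \ref{intromain}. We let $\OO$ be the valuation ring of $\F$ and $\pi$ a uniformizer.

\subsection{Local fields of characteristic zero}

\begin{proposition}\label{invariants}
If $\chara\F=0$ then $c(G)=d-u(G)=\dim P_{\min}$.
\end{proposition}

\begin{proof}
Write $P_{\min}=ZN$, where $Z$ is the centralizer of a maximal split torus and $N$ is the unipotent radical. If $\lambda$ is a strictly dominant cocharacter of this torus, all eigenvalues of $\Ad(\lambda(\pi^{-1}))$ on $\operatorname{Lie}(N)$ have absolute value $>1$. With \eqref{cu} this gives
$$
c(G)\leq d-u(G)\leq d-\dim N=\dim P_{\min}.
$$

For the reverse inequality we use two facts from Bruhat--Tits theory; see \cite[Thm.~5.2.1, Prop.~13.2.5]{KP} and \cite[Sect.~5.1]{SS}. Let $C$ be the parahoric subgroup of a special vertex in the apartment of our torus. Let $K$ be its first principal congruence subgroup, which is normal in $C$. First, there is the Cartan decomposition $G=CZ^+C$, where $Z^+\subset Z$ is the monoid of elements contracting $N$. Second, by the Iwahori factorization, $z(K\cap P_{\min})z^{-1}\subset K$ for all $z\in Z^+$.

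If $g=hzh'$ with $h,h'\in C$ and $z\in Z^+$, we deduce that $K^g\supset h'^{-1}(K\cap P_{\min})h'$. Since $C$ is compact, every member of $\mathcal{X}_K$ also contains a $C$-conjugate of $K\cap P_{\min}$. So $c(G)\geq\dim P_{\min}$.
\end{proof}

We record what Theorem \ref{introrange} says about Kohlhaase's higher smooth duals $S^i=\underline{\Ext}^i(-,k)$.

\begin{corollary}\label{duals}
Suppose $\chara\F=0$. For every compact open $K\subset G$ and every finite-dimensional $V\neq0$ in $\Mod_k(K)$, we have $S^i(\ind_K^GV)\neq0$ if and only if $0\leq i\leq\dim(G/P_{\min})$.
\end{corollary}

\begin{proof}
By \cite[Cor.~3.3]{SS}, $S^i(\ind_K^GV)\simeq R^i\Ind_K^G(V^*)$. Apply Theorem \ref{introrange} and Proposition \ref{invariants}.
\end{proof}

\begin{remark}
A side remark in the arXiv version of \cite{Sor} asserts that $S^i(\ind_K^Gk)=0$ for $i>0$ when $K$ is hyperspecial. Corollary \ref{duals} shows this is not so, and for $K=\GL_2(\Z_p)$ one can check it by hand. Let $\Gamma_n=1+p^nM_2(\Z_p)$ and $z=\operatorname{diag}(p,1)$. For $a\geq n\geq1$, the lower left entry modulo $p$ is a homomorphism $K\cap z^a\Gamma_nz^{-a}\to\mathbb{F}_p$, and it is still nonzero on $K\cap z^a\Gamma_az^{-a}$. Thus $E_1(k)$ fails.
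\end{remark}

\subsection{Local fields of characteristic $p$}

Now assume $\chara\F=p$. There are no open Poincar\'e subgroups, and we will apply Proposition \ref{criterion} to a subgroup of a torus instead.

Fix a closed embedding $\mathbf{G}\subset\GL_N$. For a matrix $X$ over $\F$, let $v(X)$ be the least valuation of an entry, normalized by $v(\pi)=1$. In this subsection we put
$$
U_n:=\{g\in G: v(g-1)\geq n\}\qquad(n\geq1).
$$
These open pro-$p$ subgroups form a neighborhood basis of the identity. The map $g\mapsto g-1$ embeds $U_n/U_{2n}$ in $M_N(\pi^n\OO/\pi^{2n}\OO)$, so $U_n/U_{2n}$ is elementary abelian.

Let $\mathbf{T}\subset\mathbf{G}$ be a maximal torus defined over $\F$ \cite[Thm.~18.2]{Bor}. It is nontrivial. Put $A:=\mathbf{T}(\F)\cap U_1$, an abelian pro-$p$ group.

\begin{lemma}\label{jumps}
There are integers $\nu,\ell\geq1$ such that
$$
A\cap gU_{n+\ell}g^{-1}\subsetneq A\cap gU_ng^{-1}
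$$
for all $n\geq\nu$ and all $g\in G$.
\end{lemma}

\begin{proof}
Tori are unirational \cite[8.13]{Bor} and $\F$ is infinite. Restricting a parametrization to a suitable line and translating, we get a non-constant rational map $\gamma:\mathbb{A}^1\dashrightarrow\mathbf{T}$ over $\F$ with $\gamma(0)=1$. Write $\gamma(x)-1=M(x)/q(x)$, where $M$ is a matrix of polynomials and $q$ is a polynomial with $q(0)=1$. After rescaling $x$ we may assume that, for all $x\in\OO$, the element $\gamma(x)$ is defined and lies in $A$, and $q(x)$ is a unit. For $g\in G$ and $j\geq0$ put
$$
m_j(g):=\min_{x\in\pi^j\OO}v\big(g^{-1}\gamma(x)g-1\big)=\min_{x\in\pi^j\OO}v\big(g^{-1}M(x)g\big).
$$
These integers have three properties.
\begin{itemize}
\item $m_j(g)\to\infty$ as $j\to\infty$, because $M(0)=0$.
\item $m_0(g)\leq\nu$ for some $\nu\geq 1$ independent of $g$. Indeed, choose $x_0\in\OO$ with $\gamma(x_0)\neq1$. Since $\gamma(x_0)$ is semisimple, $\gamma(x_0)-1$ has a nonzero eigenvalue. The valuation of this eigenvalue is an upper bound for $v(g^{-1}\gamma(x_0)g-1)$.
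\item $m_{j+1}(g)\leq m_j(g)+\ell$ for some $\ell\geq1$ independent of $j$ and $g$. Indeed, the supremum norms over $\OO$ and over $\pi\OO$ are equivalent on the finite-dimensional space of polynomial matrices of degree $\leq\deg M$. Apply this to $g^{-1}M(\pi^jx)g$.
\end{itemize}
Given $n\geq\nu$, let $j$ be minimal with $m_j(g)\geq n$. Then $m_j(g)<n+\ell$. So some $x\in\OO$ satisfies $g^{-1}\gamma(x)g\in U_n\setminus U_{n+\ell}$.
\end{proof}

\begin{proposition}\label{torusfair}
The subgroup $A$ is $r$-fair for every $r$.
\end{proposition}

\begin{proof}
Given a compact open $U$, choose $n\geq\max\{\nu,r\ell\}$ with $U_n\subset U$. For every $g$, the group
$$
(A\cap gU_ng^{-1})/(A\cap gU_{2n}g^{-1})
$$
is elementary abelian, and by Lemma \ref{jumps} its order is at least $p^r$. Lemma \ref{abelian} and the transitivity of corestriction show that $U':=U_{2n}$ works.
\end{proof}

\subsection{The proof of Theorem \ref{intromain}}

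If $\chara\F=0$, Theorem \ref{introbounds} and Proposition \ref{invariants} give
$$
\mu(G)=\min\{\dim G,\ \dim P_{\min}+1\}.
$$
If $P_{\min}\neq G$ this equals $\dim P_{\min}+1$, and it is attained by $W_z$ for $z=\lambda(\pi^{-1})$. If $P_{\min}=G$ it equals $\dim G$, and it is attained by $k[G/U]$ for any uniform open subgroup $U$. If $\chara\F=p$, Propositions \ref{torusfair} and \ref{criterion}.i give $\mu(G)=\infty$. \qed

\section{Homotopically projective complexes}

\subsection{Preliminary remarks}

We return to an arbitrary locally profinite group $G$. A complex $P^\bullet$ over $\Mod_k(G)$ is homotopically projective if $\Hom^\bullet_G(P^\bullet,X^\bullet)$ is acyclic for every acyclic $X^\bullet$. In that case every quasi-isomorphism $Q^\bullet\to P^\bullet$ has a section up to homotopy \cite[Sect.~1]{Spa}. In particular, such a $P^\bullet$ is contractible as soon as it is acyclic. All differentials will be denoted by $\partial$.

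\begin{lemma}\label{resolution}
Let $X^\bullet$ be a complex over $\Mod_k(G)$, and suppose an open subgroup $U_x\subset G$ is given for each homogeneous element $x$. Then there is a quasi-isomorphism $f:Q^\bullet\to X^\bullet$ with $Q^i=k[S^i]$, such that every $G$-orbit in $S^i$ contains a point $s$ whose stabilizer lies in $U_{f(s)}$.
\end{lemma}

\begin{proof}
We build $Q^\bullet$ as the union of an increasing sequence of complexes $Q_n^\bullet$ mapping to $X^\bullet$, starting from $Q_0^\bullet=0$. Consider all $i$ and all pairs $(y,x)\in Q_n^{i+1}\times X^i$ with $\partial y=0$ and $f(y)=\partial x$. For each pair choose a compact open $U\subset U_x$ fixing $x$ and $y$. Adjoin a summand $k[G/U]$ in degree $i$, and set $\partial s=y$ and $f(s)=x$ on its base point $s$. This defines $Q^\bullet_{n+1}$. The pairs with $y=0$ make $f$ surjective on cohomology. Any cycle of $Q_n^\bullet$ which maps to a boundary becomes a boundary in $Q^\bullet_{n+1}$, so $f$ is also injective on cohomology.
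\end{proof}

We will use the Brauer quotient from modular representation theory \cite{Bro}. For a closed pro-$p$ subgroup $H\subset G$, it is the additive functor on $\Mod_k(G)$ given by
$$
X(H):=X^H\Big/\sum_{H'}\operatorname{tr}_{H'}^H(X^{H'}),
$$
where $H'$ runs over the proper open subgroups of $H$. For a permutation representation the natural map
\begin{equation}\label{brauer}
k[S^H]\longrightarrow k[S](H)
\end{equation}
is an isomorphism. Indeed, the sum over a nontrivial $H$-orbit is a trace from a proper subgroup. Conversely, such a trace has coefficient zero at each fixed point, because $p$ divides $[H:H']$.

\subsection{A necessary condition}

\begin{proposition}\label{compress}
Suppose there is a non-contractible homotopically projective complex $P^\bullet$ over $\Mod_k(G)$. Then $G$ has a compact open subgroup $K$ with the following property: for every closed pro-$p$ subgroup $H\subset K$, every open subgroup of $G$ contains a conjugate of $H$.
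\end{proposition}

\begin{proof}
After a shift we may choose a cycle $x\in P^0$ which is not a boundary. Lemma \ref{resolution} gives a quasi-isomorphism $\rho:Q^\bullet\to P^\bullet$ with $Q^i=k[S^i]$. Apply the lemma again, now to $Q^\bullet$, taking $U_y$ to be the pointwise stabilizer of the support of $\partial y$. We get a quasi-isomorphism $f:\tilde{Q}^\bullet\to Q^\bullet$ with $\tilde{Q}^i=k[\tilde{S}^i]$ such that
\begin{equation}\label{fine}
\text{the stabilizer of each $s\in\tilde{S}^i$ fixes every point in the support of $\partial f(s)$.}
\end{equation}
(This holds for one point of each orbit, and hence for all.) Let $\sigma:P^\bullet\to\tilde{Q}^\bullet$ be a section of $\rho f$ up to homotopy. The cycle $y:=f\sigma(x)\in Q^0$ is not a boundary, since $\rho(y)$ is cohomologous to $x$. Let $K$ be a compact open subgroup fixing $x$ and every point in the support of $y$.

Let $H\subset K$ be a closed pro-$p$ subgroup. We claim that the complex $P^\bullet(H)$ is not acyclic. Otherwise there is a $b\in(P^{-1})^H$ such that $x$ and $\partial b$ have the same image in $P^0(H)$. By \eqref{brauer}, the class of $\sigma(b)$ in $\tilde{Q}^{-1}(H)$ has a representative $\tilde{b}$ supported on $H$-fixed points. By functoriality, $y$ and $\partial f(\tilde{b})$ have the same image in $Q^0(H)$. Both are supported on $H$-fixed points: the first by the choice of $K$, the second by \eqref{fine}. So \eqref{brauer} gives $y=\partial f(\tilde{b})$. This contradiction proves the claim.

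Finally, let $U\subset G$ be any open subgroup. Apply Lemma \ref{resolution} to $P^\bullet$, with all the given subgroups equal to $U$. It shows that $P^\bullet$ is a retract, up to homotopy, of a complex $R^\bullet$ of permutation representations whose point stabilizers are conjugate to subgroups of $U$. By the claim, $R^\bullet(H)\neq0$. So $H$ fixes a point in one of the underlying $G$-sets, and is therefore conjugate to a subgroup of $U$.
\end{proof}

\begin{corollary}\label{unimodular}
If $G$ is a non-discrete unimodular locally pro-$p$ group, every homotopically projective complex over $\Mod_k(G)$ is contractible. This applies to all the groups in Theorem \ref{intromain}.
\end{corollary}

\begin{proof}
Otherwise take an open pro-$p$ subgroup $H\subset K$ in Proposition \ref{compress}. It has a proper open subgroup, and this must contain a conjugate of $H$. But conjugation preserves Haar measure.
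\end{proof}

\subsection{The proof of Theorem \ref{introhomotopy}}

Let $G$ be a $p$-adic Lie group of dimension $d$. Suppose there is a non-contractible homotopically projective complex. Apply Proposition \ref{compress} to $H=\exp(L)$, for a small enough lattice $L$ as in Section \ref{background}. We find a $g\in G$ with $g\exp(L)g^{-1}\subset\exp(pL)$. Then $\Ad(g)L\subset pL$, so all eigenvalues of $\Ad(g^{-1})$ have absolute value $>1$. Thus $u(G)=d$.

Conversely, suppose $u(G)=d$. If $d=0$ then $G$ is discrete and $k[G]$ is projective. If $d>0$, choose $z$ with $\g_+=\g$, and let $K$ and $T$ be as in Section \ref{small}. The two-term complex
$$
P^\bullet:=\big[\,k[G/K]\xrightarrow{\ 1-T\ }k[G/K]\,\big]
$$
has nonzero cohomology by Lemma \ref{hecke}.ii, so it is not contractible.

Let $X^\bullet$ be an acyclic complex. Up to a shift, $\Hom^\bullet_G(P^\bullet,X^\bullet)$ is the cone of $1-T$ acting on $(X^\bullet)^K$. In the present case $\bigcap_nK(n)=\{1\}$, so $X^\bullet$ is the union of its subcomplexes $(X^\bullet)^{K(n)}$. Hence each cycle in $(X^\bullet)^K$ is a boundary in some $(X^\bullet)^{K(n)}$. By Lemma \ref{hecke}.i its cohomology class is killed by $T^n$. So $1-T$ is bijective on the cohomology of $(X^\bullet)^K$, and the cone is acyclic. Therefore $P^\bullet$ is homotopically projective. \qed

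\end{document}
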